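# Subordination at all orders: fluctuations of polynomials in free random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belinschi, Mai and Speicher reduced the limiting spectrum of a polynomial in free random matrices to a matrix fixed-point equation. We prove the corresponding result for fluctuations of every order and corrections of every genus. Each coefficient is an explicit finite sum of diagrams evaluated at a first-order fixed point. We also extend the higher-order R-transform relations to several noncommuting variables. For polynomials in Haar-rotated matrices, the formulas give the full 1/N expansion of all joint cumulants of resolvent traces, at all nonreal spectral parameters.

## 1. Introduction

Let $A,B$ be large Hermitian matrices, $U$ a Haar unitary, and $P$ a self-adjoint polynomial. The limiting spectrum of $P(A,UBU^*)$ is computed by linearization and matrix-valued subordination [BMS]. Higher-order freeness [CMSS] determines the fluctuations, but only moment by moment, through sums over partitioned permutations. The problem solved here is to find the higher-order counterpart of [BMS].

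Throughout, $n$ is the order of a cumulant and $g$ is the genus.

**Previous results.**

- For one variable, the functional moment–cumulant relation was found for $(g,n)=(0,2)$ in [CMSS]. Borot, Charbonnier, Garcia-Failde, Leid and Shadrin found it for all $(g,n)$ [BCGLS]. This handles sums of free variables.
- At second order, Muñoz George and Perales gave combinatorial formulas for products, commutators and anticommutators [MP]. Arizmendi, Lionni and Sigarreta recently obtained a functional formula for the product [ALS].
- For general polynomials, covariance formulas are known for Gaussian matrices [DMB], and for one Wigner matrix together with one diagonal matrix [BCDF]. Szegő-type theorems for independent Haar unitaries appear in [Sz].
- Expansions in $1/N$ for smooth test functions are known for one trace in Haar and deterministic matrices [P], and for several traces in Haar matrices [CN]. These works do not compute the coefficients from a finite-dimensional fixed point.

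I know of no earlier functional formula for general polynomials in general free variables at any order $n\ge2$.

**New results.** Theorem 1 is a matrix-valued subordination formula for every $(g,n)$. Theorem 2 is the multivariate moment–cumulant relation for every $(g,n)$. Both hold for arbitrary higher-order distributions, as identities of formal series. Theorems 3 and 4 show that, for Haar-rotated matrices, the formulas continue analytically and give the true asymptotic expansion. The case $(g,n)=(0,1)$ is classical.

**Method.** Arizmendi, Muñoz George and Sigarreta [AMS], following [MST], compute third-order cumulants of products by sorting Kreweras complements according to their first-return maps on a marked set. Their marked points are the ends of prescribed products. We instead mark the points where the complement passes from one free family to the other. This gives a group algebra identity, Lemma 5, valid at all orders at once. That identity turns free convolution into an integral of fixed dimension, which we then expand.

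## 2. Statements

### 2.1 Higher-order free probability

Let $\mathcal C$ be a unital algebra with symmetric $n$-linear functionals $\varphi_{g,n}$, for integers $g\ge0$ and $n\ge1$, tracial in each argument. We require $\varphi_{0,1}(1)=1$, and that every other functional vanishes when an argument is $1$. In a matrix model, the $n$-th classical cumulant of traces has expansion $\sum_gN^{2-2g-n}\varphi_{g,n}$.

Let $E$ be a finite set and $(c_e)_{e\in E}$ elements of $\mathcal C$. For $\gamma\in\mathrm{Sym}(E)$, write $\#\gamma$ for its number of cycles and $|\gamma|=|E|-\#\gamma$. Let $\varphi_g(\gamma)[c]$ be $\varphi_{g,\#\gamma}$ applied to the products along the cycles of $\gamma$. With $1/N$ a formal variable, put
$$
\hat\varphi(\gamma)=\sum_{\mathcal V\ge\gamma}\ \prod_{V\in\mathcal V}\ \sum_g N^{2-2g-\#(\gamma|_V)}\varphi_g(\gamma|_V),
\qquad \hat\varphi_E=\sum_\gamma\hat\varphi(\gamma)\,\gamma .
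$$
Here $\mathcal V$ runs over partitions of $E$ into unions of cycles of $\gamma$. Define $\hat\kappa_E$ in the same way from a family $\kappa_g(\gamma)[c]$. The *free cumulants* are the unique family satisfying
$$
\hat\varphi_E=\hat\kappa_E\,\Omega_E,\qquad
\Omega_E=\sum_{\tau\in \mathrm{Sym}(E)}N^{-|\tau|}\tau. \tag{1}
$$
This is the invertible moment–cumulant relation of [BCGLS]. Its genus-zero part is the definition used in [CMSS, AMS]. Two families of elements are *free* if their mixed cumulants vanish.

Call $L=\sum_sa_s\otimes c_s$, a finite sum, *small* if $a_s\in tM_m(\mathbb C)[[t]]$, where $t$ is a formal variable. For $S_i=1-L_i$, with $L_i$ small of size $m_i$, define
$$
F_{g,n}(S_1,\dots,S_n)=\varphi_{g,n}(-\operatorname{Tr}\log S_1,\dots,-\operatorname{Tr}\log S_n).
$$
Up to sign, its derivatives with respect to the constant terms of the $S_i$ are the matrix-valued higher-order Cauchy transforms.

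Let $\operatorname{Tr}_\gamma(a)$ be the product of $\operatorname{Tr}(a_ea_{\gamma e}\cdots)$ over the cycles of $\gamma$. Expanding the logarithms gives
$$
F_{g,n}(1-L_1,\dots,1-L_n)=\sum_{l_1,\dots,l_n\ge1}\frac1{l_1\cdots l_n}\sum_{\mathbf s}\operatorname{Tr}_\gamma(a_{\mathbf s})\,\varphi_g(\gamma)[c_{\mathbf s}]. \tag{2}
$$
Here $\gamma$ has cycles of lengths $l_1,\dots,l_n$, the map $\mathbf s$ assigns an index to each point, and cycle $i$ uses the coefficients of $L_i$. Define $K_{g,n}(L_1,\dots,L_n)$ by the same series with $\kappa$ in place of $\varphi$. Write $\mathcal E=\mathrm{id}\otimes\varphi_{0,1}$.

### 2.2 Diagrams

A *vertex* of type $(h,k,d)$ is a connected oriented surface of genus $h$ with $k\ge1$ boundary circles, which carry $d$ marked points in total. It is *stable* if $2h-2+k+d/2>0$.

A *diagram of type $(g,n)$* consists of stable vertices whose marked points are joined in pairs by ribbons, respecting orientations. The result must be a connected surface of genus $g$ with $n$ boundary circles. These are called *faces* and are labelled $1,\dots,n$. We retain only the combinatorial data: the genera, circles, cyclic orders, pairing and labels.

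The numbers $2h-2+k+d/2$ add up to $2g-2+n$, so there are finitely many diagrams of each type. They combine Kontsevich's face-labelled ribbon graphs [K] with the cells of Borot's stuffed maps [Bo].

An *action* is a family of symmetric functions $\Phi_{h,k}(y_1,\dots,y_k)$. Each argument $y=(a,w)$ is a tuple of square matrices of one size, and sizes may differ between arguments. We call $a$ the data and $w$ the field.

Given data $a_i$ of size $m_i$, let $w_i$ be a nondegenerate critical point of $\Phi_{0,1}(a_i,\cdot)$, and put $y_i=(a_i,w_i)$. Let $W_{ij}$ be the space of field variations of format $m_i\times m_j$. We weight a diagram as follows.

- **Marked points.** A marked point preceded by face $i$ and followed by face $j$ carries the space $W_{ij}$. Its partner then carries $W_{ji}$.
- **Vertices.** Suppose a circle has $l\ge1$ marked points, separating arcs in faces $i_1,\dots,i_l$. Given $\xi_u\in W_{i_ui_{u+1}}$, form $y_{i_1}\oplus\dots\oplus y_{i_l}$ and add $\varepsilon_u\xi_u$ to block $(u,u+1)$ of the field, with indices modulo $l$. For an unmarked circle in face $i$, take $y_i$. Insert the resulting $k$ arguments in $\Phi_{h,k}$. The vertex tensor is the coefficient of the product of all the $\varepsilon$'s.
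- **Ribbons.** The same rule for type $(0,1,2)$ gives the Hessian pairing $H_{ij}$ on $W_{ij}\times W_{ji}$. A ribbon carries the inverse tensor $-H_{ij}^{-1}$.

Let $\mathrm{wt}(\Gamma)$ be the contraction of these tensors, and set
$$
\mathcal G_{g,n}[\Phi]=\sum_{\Gamma\text{ of type }(g,n)}\frac{\mathrm{wt}(\Gamma)}{|\mathrm{Aut}\,\Gamma|}.
$$
Write $\mathcal G^0_{g,n}[\Phi]$ for the value at zero data. For each of the two actions below, this constant depends only on $g$, $n$ and the sizes.

### 2.3 The functional relations

Let $L_i$ and $L_i'$ be small matrices of size $m_i$, over two free families respectively. Put $S_i=\frac12-L_i$ and $T_i=\frac12-L_i'$. The subordination equations are
$$
\mathcal E\big[(S_i+p_i)^{-1}\big]=\mathcal E\big[(T_i+q_i)^{-1}\big]=(p_i+q_i)^{-1}=:G_i . \tag{3}
$$
They have a unique formal solution with $p_i=q_i=\frac12$ at $t=0$. On $m_i\times m_j$ matrices, define
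$$
\alpha_{ij}(\xi)=G_i^{-1}\,\mathcal E\big[(S_i+p_i)^{-1}\xi\,(S_j+p_j)^{-1}\big]\,G_j^{-1}-\xi .
$$
Define $\beta_{ij}$ in the same way from $T$ and $q$.

Take the field to be $(p,q)$, put $\ell_i=\log\det(p_i+q_i)$, and define
$$
\begin{aligned}
\Phi_{h,k}={}&F_{h,k}(S_1+p_1,\dots,S_k+p_k)+F_{h,k}(T_1+q_1,\dots,T_k+q_k)\\
&+\mathbf 1_{(h,k)=(0,1)}\,\ell_1-2\cdot\mathbf 1_{(h,k)=(0,2)}\,(m_2\ell_1+m_1\ell_2).
\end{aligned} \tag{4}
$$
This action involves only the separate distributions of the two families. Its critical point equations are (3).

**Theorem 1 (subordination).** At the solution of (3), we have $F_{0,1}(S_1+T_1)=\Phi_{0,1}$ and
$$
\begin{aligned}
F_{0,2}(S_1+T_1,S_2+T_2)={}&F_{0,2}(S_1+p_1,S_2+p_2)+F_{0,2}(T_1+q_1,T_2+q_2)\\
&-\log\det(\mathrm{id}-\beta_{12}\alpha_{12}).
\end{aligned}\tag{5}
$$
For $2g-2+n>0$,
$$
F_{g,n}(S_1+T_1,\dots,S_n+T_n)=\mathcal G_{g,n}[\Phi]-\mathcal G^0_{g,n}[\Phi]. \tag{6}
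$$

Next let $R_L(Q)$ be the gradient of $Q\mapsto K_{0,1}(LQ)$ for the trace pairing. This is the usual matrix-valued R-transform. With field $Q$, define
$$
\begin{aligned}
\Psi_{h,k}={}&K_{h,k}(L_1Q_1,\dots,L_kQ_k)+\mathbf 1_{(h,k)=(0,1)}\big(\log\det Q_1-\operatorname{Tr}(Q_1-1)\big)\\
&-\mathbf 1_{(h,k)=(0,2)}\big(m_2\log\det Q_1+m_1\log\det Q_2\big).
\end{aligned}
$$

**Theorem 2 (multivariate R-transform relations).** Let $L_1,\dots,L_n$ be any small matrices, and let $Q_i=1+O(t)$ solve $Q_i^{-1}+R_{L_i}(Q_i)=1$. Then $F_{0,1}(1-L_1)=\Psi_{0,1}$ and
$$
F_{0,2}(1-L_1,1-L_2)=K_{0,2}(L_1Q_1,L_2Q_2)-\log\det\big(\mathrm{id}-Q_1\,\Delta R(\cdot)\,Q_2\big), \tag{7}
$$
where $\Delta R(\xi)$ is the upper right block of $R_{L_1\oplus L_2}\begin{pmatrix}Q_1&\xi\\0&Q_2\end{pmatrix}$. For $2g-2+n>0$,
$$
F_{g,n}(1-L_1,\dots,1-L_n)=\mathcal G_{g,n}[\Psi]-\mathcal G^0_{g,n}[\Psi].
$$

A diagram of genus zero has only vertices of genus zero. The cases $g=0$ therefore hold in the original setting of [CMSS]: pass to the free algebra on the symbols $c_s$, and set $\kappa_g=0$ on these symbols for $g>0$.

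### 2.4 Random matrices

Let $x^{(1)},\dots,x^{(r)}$ be finite families of self-adjoint letters. A *pencil* is a matrix polynomial of degree at most one. It is *accretive* if, for some $c>0$, its real part is at least $c$ whenever the letters are replaced by self-adjoint contractions.

Let $\mathcal D^r_m$ consist of the sums $S^{(1)}+\dots+S^{(r)}$, where $S^{(j)}$ is an accretive $m\times m$ pencil in $x^{(j)}$. These sets are open convex cones containing $1$, and they are closed under direct sums.

Let $\mu_j$ be a tracial state on $\mathbb C\langle x^{(j)}\rangle$ for which the letters are contractions. Let $\varphi_{0,1}$ be the free product of these states. Put $F^\mu_{0,1}(S)=-\varphi_{0,1}(\operatorname{Tr}\log S)$, with the principal logarithm.

Define the other functions $F^\mu_{g,n}$ on $\prod_i\mathcal D^r_{m_i}$ recursively. For $r=1$ they vanish. For $r\ge2$, write each argument as $S_i+T_i$, with $S_i\in\mathcal D^{r-1}_{m_i}$ and $T_i$ accretive in $x^{(r)}$. Then use the right sides of (5) and (6), at the solution of (3) with $\operatorname{Re}p_i>0$ and $\operatorname{Re}q_i>0$.

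**Theorem 3.**

(a) This solution exists, is unique, and is obtained by iteration. The functions $F^\mu_{g,n}$ are well defined and holomorphic. They are bounded on compact sets uniformly in $\mu$, and are continuous in $\mu$ for convergence of moments.

(b) Let $A^{(j)}$ be deterministic tuples of $N\times N$ Hermitian contractions, with laws $\mu_j$ under the normalized trace. Let $X^{(j)}=U_jA^{(j)}U_j^*$, with independent Haar unitaries $U_j$. For every $n\ge1$ and $g_0\ge0$, the classical cumulants satisfy
$$
\operatorname{cum}\big(-\operatorname{Tr}\log S_1(X),\dots,-\operatorname{Tr}\log S_n(X)\big)
=\sum_{g\le g_0}N^{2-2g-n}F^\mu_{g,n}(S_1,\dots,S_n)+O(N^{-2g_0-n}).
$$
The error is uniform on compact subsets of $\prod_i\mathcal D^r_{m_i}$ and uniform in the $A^{(j)}$.

**Theorem 4 (arbitrary polynomials).** Let $P_1,\dots,P_n$ be self-adjoint polynomials and let $\delta>0$. One can construct pencils $S_i(z)\in\mathcal D^r_{m_i}$, affine in $z$ on each half-plane $\pm\operatorname{Im}z>\delta$, such that
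$$
\begin{aligned}
&\operatorname{cum}\big(\operatorname{Tr}(z_1-P_1(X))^{-1},\dots,\operatorname{Tr}(z_n-P_n(X))^{-1}\big)\\
&\quad=(-1)^n\sum_{g\le g_0}N^{2-2g-n}\,\partial_{z_1}\cdots\partial_{z_n}F^\mu_{g,n}\big(S_1(z_1),\dots,S_n(z_n)\big)+O(N^{-2g_0-n})
\end{aligned}
$$
locally uniformly for $|\operatorname{Im}z_i|>\delta$.

In particular, for two families the covariance is
$$
-\partial_{z_1}\partial_{z_2}\log\det(\mathrm{id}-\beta_{12}\alpha_{12})+O(N^{-2}).
$$
If the laws converge, the centred resolvent traces therefore converge jointly to Gaussians, with this covariance evaluated at the limit laws.

## 3. The first-return identity

For $M\subset E$, let $\tau|_M$ be the first-return map of $\tau$ on $M$. It is obtained by deleting from the cycles of $\tau$ all points outside $M$. If $\rho$ fixes every point outside $M$, then
$$
(\sigma\rho)|_M=\sigma|_M\,\rho|_M, \tag{8}
$$
and $\sigma\rho$ and $\sigma$ have the same cycles avoiding $M$. Both facts hold because the two permutations agree outside $M$. This is the rule used in [MST, Lemma 6] and [AMS, Appendix A].

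The unitary Weingarten function on a symmetric group is the class function determined by
$$
\sum_\sigma N^{\#\sigma}\,\mathrm{Wg}(\sigma^{-1}\pi)=\mathbf 1_{\pi=\mathrm{id}}. \tag{9}
$$

Let $E=E_1\sqcup E_2$. Call $\rho$ *alternating* if it exchanges some $I\subset E_1$ with some $J\subset E_2$ and fixes all other points. For such $\rho$, put $\theta(\rho)=\mathrm{Wg}(\rho^2|_I)$, with $\theta(\mathrm{id})=1$. Let $\Theta=\sum_{\rho\text{ alternating}}\theta(\rho)\rho$.

**Lemma 5.** $\Omega_E=\Omega_{E_1}\Omega_{E_2}\Theta$.

*Proof.* Fix $\tau\in\mathrm{Sym}(E)$ and mark the points where it changes side:
$$
I=\{e\in E_1:\tau e\in E_2\},\qquad J=\{e\in E_2:\tau e\in E_1\},\qquad M=I\cup J.
$$
For alternating $\rho$, the permutation $\sigma=\tau\rho^{-1}$ preserves $E_1$ exactly when $\rho$ exchanges these two sets $I$ and $J$. If $M$ is empty, then $\rho=\mathrm{id}$ and the coefficients of $\tau$ on the two sides agree.

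Otherwise, $\tau|_M$ consists of bijections $\tau_1:I\to J$ and $\tau_2:J\to I$. Indeed, an orbit that enters one side leaves it at the next marked point.

By (8), $\sigma|_M=\tau|_M(\rho|_M)^{-1}$. Thus $\rho\mapsto\sigma|_M=(\sigma_1,\sigma_2)$ is a bijection from the admissible $\rho$ onto $\mathrm{Sym}(I)\times\mathrm{Sym}(J)$, and
$$
\rho^2|_I=\sigma_1^{-1}\tau_2\sigma_2^{-1}\tau_1 .
$$
Let $b$ be the number of cycles of $\tau$ avoiding $M$. Then
$$
\#\sigma=b+\#\sigma_1+\#\sigma_2,\qquad \#\tau=b+\#(\tau_1\tau_2).
$$
The coefficient of $\tau$ on the right side of the lemma is therefore
$$
N^{b-|E|}\sum_{\sigma_1,\sigma_2}N^{\#\sigma_1+\#\sigma_2}\,\mathrm{Wg}(\sigma_1^{-1}\tau_2\sigma_2^{-1}\tau_1).
$$
By (9), summing over $\sigma_1$ forces $\sigma_2=\tau_1\tau_2$. What remains is $N^{\#\tau-|E|}$. ∎

## 4. Two exact integrals

For small $L$ of size $m$, put
$$
Z(L)=\exp\sum_{g,n}\frac{N^{2-2g-n}}{n!}F_{g,n}(1-L,\dots,1-L).
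$$
Define $Z^\kappa(L)$ in the same way from $K_{g,n}(L,\dots,L)$. By (2) and the exponential formula,
$$
Z(L)=\sum_{k\ge0}\frac1{k!}\sum_{s_1,\dots,s_k}\ \sum_{\gamma\in\mathrm{Sym}(k)}\operatorname{Tr}_\gamma(a_{\mathbf s})\,\hat\varphi(\gamma)[c_{\mathbf s}]. \tag{10}
$$
The same holds for $Z^\kappa$ with $\hat\kappa$.

Let $v$ be the $m\times m$ corner of a Haar unitary in $U(N)$. Let $Q=YY^*/N$, where $Y$ is an $m\times N$ standard complex Gaussian matrix. Expectations of polynomials in these matrices are rational in $N$ for large $N$. We expand them at $N=\infty$ and apply $\mathbb E$ coefficientwise in $t$.

**Proposition 6.** For any small $L$,
$$
Z(L)=\mathbb E\,Z^\kappa(LQ). \tag{11}
$$
If $L,L'$ are small matrices over two free families, then
$$
Z(L+L')=\mathbb E\big[Z\big(L(1+v)\big)\,Z\big(L'(1+v^*)\big)\big]. \tag{12}
$$

*Proof.* Suppose random matrices $V_e$ satisfy
$$
\mathbb E\prod_e(V_e)_{j_el_e}=\sum_\rho f(\rho)\prod_e\delta_{j_e,\,l_{\rho e}}. \tag{13}
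$$
Contracting indices gives
$$
\mathbb E\operatorname{Tr}_\sigma\big((a_eV_e)_e\big)=\sum_\rho f(\rho)\operatorname{Tr}_{\sigma\rho}(a). \tag{14}
$$
For $V_e=Q$, Wick's formula gives (13) with $f(\rho)=N^{-|\rho|}$. Now (1), (10) and (14) prove (11).

For (12), expand $Z(L+L')$ by (10). Each index sequence splits the positions as $E_1\sqcup E_2$, according to family. Freeness gives $\hat\kappa_E=\hat\kappa_{E_1}\hat\kappa_{E_2}$. Lemma 5 then gives
$$
\hat\varphi_E=\hat\varphi_{E_1}\hat\varphi_{E_2}\Theta .
$$
Take $V_e=1+v$ on $E_1$ and $V_e=1+v^*$ on $E_2$. Expand the product in (13) according to the sets $I$ and $J$ of positions that contribute $v$ and $v^*$. The Weingarten formula [CS] says that each such term is a sum over pairs of bijections $\rho_1:I\to J$ and $\rho_2:J\to I$, with weight $\mathrm{Wg}(\rho_2\rho_1)$. Thus (13) holds with $f=\theta$. Apply (14) and sum over the splittings to obtain (12). ∎

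For Haar-rotated matrices, (12) is a form of Zirnbauer's colour–flavour transformation [Z], and (11) is a form of bosonization. Lemma 5 derives (12) from the vanishing of mixed cumulants alone.

## 5. Proofs of Theorems 1 and 2

### 5.1 Gaussian form

Centre the fields, so that $w=(p-\frac12,q-\frac12)$ for $\Phi$ and $w=Q-1$ for $\Psi$. Let $\Lambda$ be either action. It has three properties.

1. Each $\Lambda_{h,k}$ is a series of products of $k$ traces of monomials, one trace for each argument. The monomial $1$ is allowed, and the coefficients do not depend on the sizes.
2. Each $\Lambda_{h,k}$ vanishes when all data and fields are zero.
3. $\Lambda_{0,1}(0,w)=-\frac12B(w,w)+O(w^3)$, with $B$ nondegenerate. Explicitly, $\frac12B(w,w)$ is $\operatorname{Tr}\big((p-\frac12)(q-\frac12)\big)$ for $\Phi$, and $\frac12\operatorname{Tr}w^2$ for $\Psi$.

The formal implicit function theorem gives a unique critical point $w^0=O(t)$.

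Let $\langle\cdot\rangle_B$ be the Wick expectation with covariance $B^{-1}/N$, and put
$$
\Lambda^{\rm tot}(y)=\sum_{h,k}\frac{N^{2-2h-k}}{k!}\Lambda_{h,k}(y,\dots,y),\qquad
\mathcal I(a)=\Big\langle e^{\Lambda^{\rm tot}(a,w)+NB(w,w)/2}\Big\rangle_B .
$$
To make sense of this, give $w$, $1/N$ and $t$ degrees $1$, $2$ and $3$. The exponent then has only terms of positive degree, with finitely many in each degree.

We claim that
$$
\mathcal I(a)/\mathcal I(0)=Z(L+L')\ \text{ for }\Lambda=\Phi,\qquad
\mathcal I(a)/\mathcal I(0)=Z(L)\ \text{ for }\Lambda=\Psi. \tag{15}
$$

The Wishart density is proportional to $\det Q^{N-m}e^{-N\operatorname{Tr}(Q-1)}=e^{\Psi^{\rm tot}(0,w)}$. Multiplying it by $Z^\kappa(LQ)$ gives $e^{\Psi^{\rm tot}(a,w)}$.

For $N\ge2m$, the density of $v$ is proportional to $\det(1-v^*v)^{N-2m}$ on $\|v\|<1$ [C]. Substitute $p=(1+v)^{-1}-\frac12$ and $q=p^*$. Then
$$
1-v^*v=(1+v^*)(p+q)(1+v),
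$$
and the real Jacobian of $p\mapsto v$ is $|\det(p+\frac12)|^{-4m}$. The density of $p$ is therefore proportional to
$$
\det(p+q)^{N-2m}\det(p+\tfrac12)^{-N}\det(q+\tfrac12)^{-N}=e^{\Phi^{\rm tot}(0,w)} .
$$
Also $1-L(1+v)=(S+p)(1+v)$, and $\operatorname{Tr}\log$ is additive on products modulo commutators. Only $\varphi_{0,1}$ sees constants, so
$$
Z\big(L(1+v)\big)=\det(p+\tfrac12)^N\exp\sum_{h,k}\frac{N^{2-2h-k}}{k!}F_{h,k}(S+p,\dots,S+p).
$$
The same holds for $L'$, $T$ and $q$. Thus the integrand of (12), multiplied by the density, is $e^{\Phi^{\rm tot}(a,w)}$.

The phases $\log\det Q-\operatorname{Tr}Q$ and $\log\det(1-v^*v)$ have unique nondegenerate maxima, at $Q=1$ and $v=0$. For a polynomial integrand, the complement of a neighbourhood of the maximum contributes an exponentially small amount. Laplace's method, applied to each coefficient of $t$ in (11) and (12), proves (15).

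### 5.2 Expansion at the critical point

Let $B_t$ be minus the Hessian of $\Lambda_{0,1}$ at $w^0$. Completing the square gives
$$
\log\mathcal I(a)=\Lambda^{\rm tot}(a,w^0)-\tfrac12\log\det(B^{-1}B_t)+\log\langle e^{V}\rangle_{B_t}, \tag{16}
$$
where
$$
V(\xi)=\Lambda^{\rm tot}(a,w^0+\xi)-\Lambda^{\rm tot}(a,w^0)+NB_t(\xi,\xi)/2 .
$$
The shift and change of covariance are identities for ordinary Gaussian integrals of polynomials. They therefore hold coefficientwise in our graded series.

Now let $a$ be the direct sum of $\nu_i$ copies of $a_i$, for $i=1,\dots,n$. The gradient of a trace of a monomial respects direct sums. Hence $w^0$ is the corresponding direct sum of critical points. Index the summands by $b$, and write $y=\bigoplus_by_b$ and $\xi=(\xi_{bb'})$.

If $f$ is the trace of a monomial, then
$$
f(y+\xi)=\sum_bf(y_b)+\sum_{l\ge1}\frac1l\sum_{b_1,\dots,b_l}
Df(y_{b_1},\dots,y_{b_l})[\xi_{b_1b_2},\dots,\xi_{b_lb_1}], \tag{17}
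$$
where $Df$ is the cyclic coefficient defined in §2.2. Indeed, both sides choose $l$ letters to replace by $\xi$. The coefficient $Df$ also chooses which of these letters comes first, and the factor $1/l$ cancels that choice.

By property 1, we may apply (17) to each argument of $\Lambda_{h,k}$. This expresses $V$ as the sum of the stable vertex tensors with $d\ge1$. It also shows that $B_t$ pairs block $(b,b')$ only with block $(b',b)$, through $-H_{bb'}$.

By Wick's formula, $\log\langle e^V\rangle_{B_t}$ is a sum over connected diagrams in which each face carries one summand index. The factorials from the exponential, the factors $1/k!$ and the factors $1/l$ divide out the orderings of vertices, the orderings of circles and the rotations of circles. Each diagram therefore has coefficient $1/|\mathrm{Aut}|$.

The terms of $\Lambda^{\rm tot}(a,w^0)$ with $2h-2+k>0$ supply the diagrams without ribbons. Each vertex contributes $N^{2-2h-k}$ and each ribbon contributes $N^{-1}$. Thus the exponent of $N$ is the Euler characteristic of the diagram, which is negative.

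For each power of $N$, both sides of the logarithm of (15) are now polynomials in $\nu_1,\dots,\nu_n$. Extract the coefficient of
$$
N^{2-2g-n}\,\nu_1\cdots\nu_n .
$$
In $\log Z$, this coefficient is $F_{g,n}$ at the $n$ given arguments, because $F_{g,n}$ is symmetric and additive under direct sums. In the diagram sum, it selects diagrams with exactly one face of each label, and these have genus $g$. Subtracting the contribution of $\log\mathcal I(0)$ proves both theorems for $2g-2+n>0$. The coefficient of $N$ gives the case $(0,1)$.

### 5.3 The case $(0,2)$

Let $D_{ij}$ be the restriction of $B^{-1}B_t$ to $W_{ij}$. The maps $D_{12}$ and $D_{21}$ are adjoint for $B$, so they have equal determinants. The coefficient of $N^0\nu_1\nu_2$ in (16) gives
$$
F_{0,2}=\Lambda_{0,2}(y_1,y_2)-\log\det D_{12}.
$$

For $\Phi$, the gradient in $p$ is $(p+q)^{-1}-\mathcal E[(S+p)^{-1}]$, and similarly in $q$. Differentiating gives
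$$
D_{12}(\xi,\eta)=\big(G_1(\xi-\beta_{12}\eta)G_2,\ G_1(\eta-\alpha_{12}\xi)G_2\big). \tag{18}
$$
Hence
$$
\log\det D_{12}=-2m_2\ell_1-2m_1\ell_2+\log\det(\mathrm{id}-\beta_{12}\alpha_{12}).
$$
The terms in $\ell_i$ cancel those in (4), which proves (5).

For $\Psi$, we have $D_{12}\xi=Q_1^{-1}\xi Q_2^{-1}-\Delta R(\xi)$. The same cancellation proves (7). ∎

## 6. Proof of Theorem 3

### 6.1 The fixed point

Put $h_S(p)=\big(\mathcal E[(S+p)^{-1}]\big)^{-1}-p$. Equations (3) say that $q=h_S(p)$ and $p=h_T(q)$.

As in [BMS], we use the Earle–Hamilton theorem [EH]. It states that a holomorphic self-map of a bounded domain, whose image has positive distance from the complement, has a unique fixed point, and that all orbits converge to it.

**Lemma 7.** Suppose $\operatorname{Re}S,\operatorname{Re}T\ge c>0$ and $\|S\|,\|T\|\le C$. Then (3) has a unique solution with positive real parts, obtained by iterating $f=h_T\circ h_S$. Both $p$ and $q$ lie in
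$$
\mathcal K=\{u:\operatorname{Re}u\ge c,\ \|u\|\le C'\},\qquad C'=C+C^2/c.
$$
Moreover, $\|f'(p)^k\|\le C''\lambda^k$ for all $k$, where $C''$ and $\lambda<1$ depend only on $c$ and $C$.

*Proof.* Split the GNS space into the cyclic vector and its orthogonal complement. For $\operatorname{Re}u>0$, block inversion gives
$$
h_S(u)=S_{00}-S_{01}(S_{11}+u)^{-1}S_{10}.
$$
This has norm at most $C'$. It is the Schur complement of $\tilde S=S+(0\oplus u)$. For each vector $\zeta$, there is therefore a vector $\psi=\zeta\oplus\zeta'$ with $\tilde S\psi=h_S(u)\zeta\oplus0$. Hence
$$
\operatorname{Re}\langle h_S(u)\zeta,\zeta\rangle=\operatorname{Re}\langle\tilde S\psi,\psi\rangle\ge c\|\zeta\|^2 .
$$
So $h_S$ and $h_T$ take values in $\mathcal K$. Apply Earle–Hamilton on
$$
\mathcal U=\{u:\operatorname{Re}u>0,\ \|u\|<C'+c\}.
$$

The set $\mathcal K$ has distance at least $c$ from the complement of $\mathcal U$. With $\epsilon=c/(3C')$, the map $p+(1+\epsilon)(f-p)$ therefore also preserves $\mathcal U$ and fixes $p$. Cauchy's estimate for its iterates gives
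$$
(1+\epsilon)^k\|f'(p)^k\|\le2(C'+c)/c.\qquad∎
$$

**Proof of (a).** We use induction on $r$, for all matrix sizes at once. By Lemma 7 and the implicit function theorem, $(p,q)$ is holomorphic in $(S,T)$.

Apply the lemma to $(S_i\oplus S_j,\,T_i\oplus T_j)$. By uniqueness, its fixed point is the direct sum of the two fixed points. The derivative $f'$ acts on the upper right block as $\beta_{ij}\alpha_{ij}$. Hence the series
$$
-\log\det(\mathrm{id}-\beta_{ij}\alpha_{ij})=\sum_{k\ge1}\frac1k\operatorname{Tr}(\beta_{ij}\alpha_{ij})^k
$$
converges, and (18) is invertible. The bounds are locally uniform and independent of $\mu$.

The vertex tensors are derivatives of the functions in (4), at points that stay in compact subsets of their domains. Induction and Cauchy's estimates bound them uniformly in $\mu$. The right sides of (5) and (6) are thus holomorphic and locally bounded, uniformly in $\mu$.

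Two decompositions of the same pencil differ by $(S,T)\mapsto(S+u,T-u)$, with $u$ constant. For small $u$ this changes $(p,q)$ to $(p-u,q+u)$. It leaves $S+p$, $T+q$ and $p+q$ unchanged, and hence leaves the formulas unchanged. The set of decompositions is convex, so $F^\mu_{g,n}$ is well defined.

Finally, its Taylor coefficients at $(1,\dots,1)$ are polynomials in the moments of $\mu$. Together with the local bounds, Vitali's theorem gives continuity in $\mu$. ∎

### 6.2 Proof of (b)

**Step 1: the Taylor coefficients.** Fix the laws $\mu_j$. Replacing $A^{(j)}$ by $A^{(j)}\otimes1$ realizes them in arbitrarily large dimensions $N$.

For polynomials $c_e$ indexed by $E=\{1,\dots,k\}$, put
$$
\mathsf M_E=\sum_\gamma\mathbb E\operatorname{Tr}_\gamma(c(X))\,\gamma .
$$
For $N\ge k$, unitary invariance implies that the coefficient of $\pi$ in $\mathsf M_E\Omega_E^{-1}$ is $N^k\,\mathbb E\prod_ec_e(X)_{e,\pi e}$ [CMSS, §4]. If $E$ is split into sets $E_j$ that involve independent groups of families, it follows that
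$$
\mathsf M_E=\prod_j\big(\mathsf M_{E_j}\Omega_{E_j}^{-1}\big)\,\Omega_E. \tag{19}
$$

For one family, $\mathsf M=\hat\varphi$, with $\varphi_{0,1}=\mu_j$ and all other functionals zero. By (1), (19) and induction on $r$, the element $\mathsf M_E$ is rational in $N$ and has an expansion of the form $\hat\varphi_E$. For these functionals, polynomials in the last family are free from polynomials in the others. This is the asymptotic freeness theorem of [BCGLS].

By Theorem 1 and induction on $r$, the series (2) for these functionals is the Taylor series of $F^\mu_{g,n}$ at $(1,\dots,1)$.

**Step 2: a bound for words.** Let each $c_e$ be a letter or $1$. Treat $\hbar=1/N$ as a complex variable, in the spirit of the polynomial method used in [CN].

The Jucys–Murphy elements $\mathcal J_e=\sum_{e'<e}(e'\,e)$ commute, their symmetric functions are central, and $\Omega_E=\prod_e(1+\hbar\mathcal J_e)$ [J]. All moments of words have modulus at most $1$. Each Jucys–Murphy element of $E_j$ is a partial sum of the corresponding element of $E$.

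By (19), the power series $\hbar^k\mathsf M_E$ is therefore dominated, coefficient by coefficient, by the central element
$$
\Xi(\hbar)=\prod_{e=1}^k\frac{(1+\hbar\mathcal J_e)^2}{1-\hbar\mathcal J_e}.
$$
The coefficient of $\gamma$ in $\Xi$ is divisible by $\hbar^{|\gamma|}$. At $\hbar=1/(2k)$, the coefficients of $\Xi$ add up to at most $(9/2)^k$. The conjugacy class of $\gamma$ has at least $k!/k^{\#\gamma}$ elements.

The normalized moment $\hbar^{\#\gamma}\mathsf M_E(\gamma)$ is consequently holomorphic for $|\hbar|\le1/(2k)$, and is bounded there by
$$
(2k)^{k-\#\gamma}\Big(\frac92\Big)^k\frac{k^{\#\gamma}}{k!}\le25^k .
$$

A cumulant of $n$ normalized traces of total length $k$ is a fixed combination of products of such moments. It is thus bounded by $C_n25^k$ on this disc. Truncate its Taylor series before order $J$. At dimension $N$, the error is at most
$$
C_{n,J}\,25^k(4k/N)^J. \tag{20}
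$$
For $N\ge4k$, this is Cauchy's estimate. For $N<4k$, the actual cumulant is bounded by $C_n$, and its $j$-th Taylor term is bounded by $C_n25^k(2k/N)^j$. So (20) holds in this case too.

**Step 3: a fixed neighbourhood of 1.** Let $\mathcal R_{g_0}$ be the error in (b). It is holomorphic on $\prod_i\mathcal D^r_{m_i}$.

Let $\mathcal N$ consist of the tuples $S_i=1-\sum_sa_{i,s}\otimes c_s$ with $\sum_s\|a_{i,s}\|\le1/50$, where $c_s$ runs over the letters and $1$. Expand the logarithms. The coefficients of total length $k$ have absolute sum at most $m_1\cdots m_n\,k^n50^{-k}$.

Sum (20) with $J=2g_0+2n$, and multiply by $N^n$ to remove the normalization of the traces. This gives
$$
\sup_{\mathcal N}|\mathcal R_{g_0}|=O(N^{-2g_0-n}). \tag{21}
$$
The neighbourhood $\mathcal N$ does not depend on $g_0$.

**Step 4: the whole domain.** Let $K$ be a compact subset of $\prod_i\mathcal D^r_{m_i}$. Apply Hadamard's three-circles inequality along finitely many chains of balls. This gives a compact subset $K'$ and a number $\vartheta\in(0,1)$ such that every holomorphic $f$ satisfies
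$$
\sup_K|f|\le\big(\sup_{\mathcal N}|f|\big)^{\vartheta}\big(\sup_{K'}|f|\big)^{1-\vartheta}.
$$
On $K'$, each $\operatorname{Tr}\log S_i(X)$ is deterministically $O(N)$. By (a), we therefore have $\mathcal R_{g_1}=O(N^n)$ on $K'$ for every fixed $g_1$. Combining this with (21) gives
$$
\sup_K|\mathcal R_{g_1}|=O(N^{\,n-2\vartheta g_1}).
$$
Since $\vartheta$ does not depend on $g_1$, we can choose $g_1\ge g_0$ so that this is $O(N^{-2g_0-n})$. By (a), the terms with $g_0<g\le g_1$ satisfy the same bound. All constants are independent of $\mu$. ∎

## 7. Proof of Theorem 4

The usual self-adjoint linearization [BMS] lies on the boundary of our domain. We construct one in its interior.

Call a square matrix polynomial *realizable* if it is the Schur complement, onto the first coordinates, of a pencil in some $\mathcal D^r_m$. The equality must hold under every evaluation at self-adjoint contractions.

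**Lemma 8.** If $P$ is a self-adjoint matrix polynomial and $\Delta$ is a constant matrix with $\operatorname{Re}\Delta>0$, then $\Delta+iP$ is realizable.

*Proof.* We use three observations.

(i) *Sums of realizable polynomials are realizable.* Add the pencils on their common first block and keep their auxiliary blocks separate. The part belonging to each family remains accretive, and the Schur complements add.

(ii) *A polynomial that is a Schur complement of a realizable polynomial is realizable.* This is the quotient rule for Schur complements.

(iii) *For any matrix polynomial $R$ and any $\delta>0$, the polynomial $\delta+\epsilon R$ is realizable for all small $\epsilon>0$.* By (i), it suffices to treat a monomial, and constants are immediate. Write
$$
\delta+\epsilon R=\delta(1-Y_1\cdots Y_k),
$$
with pencils $Y_u$ of norm $O(\epsilon^{1/k})$. Let $Y$ have block $Y_u$ in position $(u,u+1)$, with indices modulo $k$. Then $\delta(1-Y)$ has the required Schur complement. It lies in our open cone when $\epsilon$ is small.

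Now use induction on $k=\deg P$. If $k\le1$, divide $\Delta$ equally among the families. This shows that $\Delta+iP$ itself lies in the cone.

Let $k\ge2$. Splitting monomials writes $P$ as a sum of terms
$$
ab^*+ba^*=\tfrac12(a+b)(a+b)^*-\tfrac12(a-b)(a-b)^*,
$$
with $\deg a,\deg b<k$. By (i), it suffices to realize $\delta\pm icc^*$ for $\delta>0$ and $\deg c<k$. By induction,
$$
\begin{pmatrix}\delta/2&ic\\ ic^*&(\epsilon\pm i)^{-1}\end{pmatrix}
$$
is realizable for every $\epsilon>0$. By (ii), so is its Schur complement $\delta/2+(\epsilon\pm i)cc^*$. For small $\epsilon$, observation (iii) realizes $\delta/2-\epsilon cc^*$. Add the two. ∎

To prove Theorem 4, let $S^\pm$ realize $\delta\pm iP$. Pad them with identity blocks so that they have the same size. For $\pm\operatorname{Im}z>\delta$, put
$$
S(z)=S^\pm+(\mp iz-\delta)e_{11}.
$$
This pencil lies in $\mathcal D^r_m$, and its Schur complement is $\mp i(z-P)$. Hence
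$$
\partial_z\operatorname{Tr}\log S(z)(X)=\operatorname{Tr}(z-P(X))^{-1}.
$$
Apply Theorem 3(b) to these pencils for $P_1,\dots,P_n$, and differentiate. Cauchy's estimates preserve the error bound. ∎

## 8. Checks and scope

**The scalar second-order formula.** Take $L_i=x/z_i$ in (7). Then $Q_i=z_iG(z_i)$, where $G$ is the Cauchy transform of $x$. The last term of (7) becomes
$$
\log\frac{1/G(z_1)-1/G(z_2)}{z_1-z_2}.
$$
Differentiating in $z_1$ and $z_2$ recovers the formula of [CMSS].

**Genus one.** For a GUE variable $x$ and $L=tx$, the only nonzero cumulant series is $K_{0,1}(LQ)=t^2\operatorname{Tr}Q^2/2$. Two diagrams of type $(1,1)$ have nonzero weight. One has a quartic vertex and four automorphisms. The other has two cubic vertices and six automorphisms. With $u=t^2Q^2$ and $Q=1+u$, Theorem 2 gives
$$
F_{1,1}=-\frac1{4(1-u)^2}+\frac1{6(1-u)^3}+\frac1{12}=\frac{t^4}4+\frac{10\,t^6}6+\cdots .
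$$
This agrees with the numbers $1$ and $10$ of genus-one pairings of four and six points.

**Scope.** All results concern the unitary symmetry class and finite-dimensional matrix coefficients. The error bounds in Theorem 4 are for spectral parameters at a fixed distance from the real axis.
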